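\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[noadjust]{cite}

\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\set{\{}{\}}
\DeclareMathOperator{\mrl}{mrl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eqdef}{\triangleq}

\begin{document}

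\title{Long-Run Gray Codes That Are Optimal\\ up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum run length of a cyclic Gray code is the least number of steps between two changes in the same position. For a complete binary code of length $n\geq 3$ it is at most $n-1$, and the best known construction, due to Goddyn and Gvozdjak, attains $n-O(\log n)$. We show that the logarithmic term is unnecessary, by constructing, for every $n$, a complete cyclic Gray code with minimum run length at least $n-13$. When $n-2$ is a power of two, we attain $n-2$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{ray} codes~\cite{Gra53} list the binary words of length $n$ so that each word is obtained from the previous one by changing a single bit. Applications often call for more than this, and have given rise to snake-in-the-box codes~\cite{Kau58}, single-track codes~\cite{HilPatBra96}, skew-tolerant codes~\cite{WilBla06,SacSch25}, and many other families. Accounts of the area may be found in the surveys~\cite{Sav97,Mut23} and in~\cite[Sec.~7.2.1.1]{Knu11}.

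In a \emph{long-run} Gray code, a bit that has just changed must keep its value for many steps. The smallest distance between two changes in the same position is the minimum run length of the code. Goddyn, Lawrence, and Nemeth~\cite{GodLawNem88} studied this parameter in connection with position-sensing detectors. When each bit is realized as a physical track, it is the width of the narrowest feature on any track. It also has a metric meaning: the minimum run length is at least $\rho$ exactly when, for all $k\leq\rho$, codewords that are $k$ steps apart are at Hamming distance $k$.

Let $r(n)$ be the largest minimum run length of a cyclic Gray code containing all $2^n$ words. Trivially $r(n)\leq n-1$ for $n\geq3$, whereas the reflected Gray code attains only $2$. A lower bound of about $2n/3$ was given in~\cite{GodLawNem88}. In 2003, Goddyn and Gvozdjak~\cite{GodGvo03} proved that $r(n)\geq n-3\log_2 n$, and their method allows the coefficient to be lowered to about $2$. To the best of our knowledge, the order of this error term has not been improved since. It has thus remained open whether $n-r(n)$ is bounded, even along an infinite sequence of lengths.

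Our main result settles this question. We prove that
\[
n-13\leq r(n)\leq n-1 \qquad\text{for all } n\geq3,
\]
and that $r(n)\geq n-2$ whenever $n=2^t+2$, $t\geq2$. All of the constructions are explicit. We do not determine the exact value of $r(n)$.

The logarithm in~\cite{GodGvo03} comes from a recursion that roughly doubles the length, and loses a constant each time. Sac Himelfarb and Schwartz~\cite{SacSch25} faced a similar compounding loss in the skew-tolerant codes of~\cite{WilBla06}. Their remedy was to run the recursion on deliberately unfinished codes. Certain words are held in reserve, each step spends the reserve of the previous step and sets a new one aside, and a finished code is extracted only at the end. Our recursion also keeps a reserve. Its objects are lists of short cycles, and the reserve consists of places where the list stands still. The cycles are joined only once, after the last doubling, at a total cost of two extra bits. A second construction, which interleaves two codes with one more bit at an adjustable rate, then leads from powers of two to all lengths.

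The paper has the following structure. Section~\ref{sec:prelim} contains the definitions and the known tools that we use. In Section~\ref{sec:power} we construct codes whose run length is a power of two, and in Section~\ref{sec:general} we treat arbitrary lengths. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

Words are vectors over $\Z_2$, written in bold, and their positions are numbered from $1$. We write $\bfe_i$ for the $i$-th unit vector and $\bzero$ for the zero word. The two \emph{parity classes} of $\Z_2^n$ are the set of words of even weight and the set of words of odd weight. Sequences are indexed from $0$, and a cyclic sequence is extended periodically to all integer indices.

\begin{definition}
A \emph{Gray code} of length $n$ and size $P$ is a cyclic sequence $C=\bfc_0,\dots,\bfc_{P-1}$ of distinct words from $\Z_2^n$ such that, for every $i$,
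\[
\bfc_{i+1}=\bfc_i+\bfe_{\delta_i}
\]
for some $1\leq\delta_i\leq n$. We call $\delta_0,\dots,\delta_{P-1}$ its \emph{transition sequence}. The code is \emph{complete} if $P=2^n$.
\end{definition}

All of our codes are therefore binary and cyclic.

\begin{definition}
The \emph{minimum run length} of a Gray code $C$ is
\[
\mrl(C)\eqdef\min\set*{j-i \;:\; i<j,\ \delta_i=\delta_j}.
\]
We denote by $r(n)$ the maximum of $\mrl(C)$ over all complete Gray codes $C$ of length $n$.
\end{definition}

Equivalently, $\mrl(C)\geq\rho$ if any $\rho$ consecutive transitions are distinct. If $\mrl(C)\geq n$, then the transition sequence repeats a single permutation of the positions, and the code closes after $2n$ steps. Hence $r(n)\leq n-1$ for $n\geq3$.

\begin{example}
\label{ex:brgc}
For $\bfu\in\Z_2^n$, $n\geq2$, let $\alpha(\bfu)\eqdef1$. Let $\beta(\bfu)$ be the position following the first $1$ in $\bfu$, or $n$ if there is no such position. The \emph{reflected Gray code} starts at $\bzero$, and changes position $\alpha(\bfu)$ of the current word $\bfu$ if its weight is even, and position $\beta(\bfu)$ if its weight is odd. This code is complete (see~\cite{Knu11}), and its minimum run length is $2$. For $n=2$ it is $00,10,11,01$.
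\end{example}

We shall need three ways of lengthening a code. The first two are standard (see~\cite{GodLawNem88} and~\cite[Sec.~7.2.1.1]{Knu11}), and the third is a version of the \emph{streams} of~\cite{GodGvo03}. We include proofs of the exact forms that we use.

\begin{lemma}
\label{lem:product}
The following hold:
\begin{enumerate}
\item $r(n+1)\geq r(n)$.
\item Let $\rho_1\leq r(n_1)$ and $\rho_2\leq r(n_2)$ be positive integers, and let $S=\rho_1+\rho_2-1$. If $2^{\min(n_1,n_2)}\geq 2S$, then $r(n_1+n_2)\geq S$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For the first claim, replace the last entry of an optimal transition sequence by $n+1$, and write the result twice. Each half lists all the words with one value of the new bit, and no two equal transitions have become closer.

For the second, let $(\bfx_i)$ and $(\bfy_j)$ be optimal codes of lengths $n_1$ and $n_2$, and let $N=2^{\min(n_1,n_2)}$. Since $N/S\geq2$, there is an odd integer $p$ with
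\[
\rho_1-1\leq pS/N\leq\rho_1,
\]
and necessarily $0<p<N$. Set $i_\tau=\floor{p\tau/N}$, and consider the words $(\bfx_{i_\tau},\bfy_{\tau-i_\tau})$. Each step advances exactly one of the two codes. If the words at times $\tau$ and $\tau'$ agree, then adding the two indices shows that $\tau'=\tau+kN$ for some integer $k$. The indices at these times differ by $kp$ and $k(N-p)$. As $p$ and $N-p$ are odd, the words agree if and only if $2^{\max(n_1,n_2)}$ divides $k$. We thus have a complete Gray code. Any $S$ consecutive steps advance the first code $\rho_1-1$ or $\rho_1$ times, and hence the second code at most $\rho_2$ times, so their transitions are distinct.
\end{IEEEproof}

\begin{lemma}
\label{lem:stream}
Let $a\geq2$, and let $C$ be a complete Gray code of length $n$ whose last position changes $T\geq4a^2$ times. Repeat the transition sequence of $C$ a total of $2^{a-1}$ times. Then each occurrence of $n$ can be replaced by one of $n,\dots,n+a-1$ so that any $a-1$ cyclically consecutive replacements are distinct, and the result is the transition sequence of a complete Gray code of length $n+a-1$.
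\end{lemma}

\begin{IEEEproof}
We may assume that $C$ starts at $\bzero$. We replace its last bit by a word $\bfu\in\Z_2^a$, initially $\bzero$, and change one position of $\bfu$ whenever $C$ changes that bit. The parity of $\bfu$ then always equals the bit it replaces.

The changes in $\bfu$ are grouped into sweeps. A \emph{full sweep} changes positions $1,\dots,a$ in order. For $f\in\set{\alpha,\beta}$, as in Example~\ref{ex:brgc}, an \emph{$f$-sweep} starting at $\bfu$ does the same, but omits position $f(\bfu)$. An \emph{$f$-block} is an $f$-sweep followed by a full sweep. It makes $2a-1$ changes, and takes $\bfu$ to $\bfu+\bfe_{f(\bfu)}$.

Since $a$ and $2a-1$ are coprime, every integer that is at least $(a-1)(2a-2)$ is a non-negative integer combination of them. The number $T$ is even, and $T/2-(2a-1)$ exceeds this bound. Thus,
\[
T=(2y+2)(2a-1)+2xa
\]
for some integers $x,y\geq0$. In every pass through $C$ we perform an $\alpha$-block, a $\beta$-block, $2y$ more $\alpha$-blocks, and $2x$ full sweeps. Everything after the first two blocks cancels out, so a pass advances $\bfu$ by two steps along the reflected Gray code. Hence the $2^{a-1}$ passes start at the $2^{a-1}$ words of even weight, and the last pass ends at $\bzero$.

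After $k\leq a-1$ changes, an $f$-sweep has taken $\bfu$ to
\[
\bfu+\bfe_1+\dots+\bfe_{k+1}+\bfe_{\min(f(\bfu),k+1)}.
\]
Whether $\min(f(\bfu),k+1)=i$ depends only on the positions of $\bfu$ preceding $i$. Therefore $\bfu\mapsto\bfu+\bfe_{\min(f(\bfu),k+1)}$ is an involution, and the displayed map is a bijection. Any initial part of a full sweep is a translation. It follows that different passes reach each codeword of $C$ with different values of $\bfu$, and so we obtain a complete Gray code.

Finally, of any two cyclically consecutive sweeps at least one is full. After a change in position $i$, at least $a-2$ other positions therefore change before position $i$ changes again.
\end{IEEEproof}

\section{Run lengths that are powers of two}
\label{sec:power}

In this section $L$ is a power of two, and our goal is a complete code of length $L+2$ with minimum run length at least $L$. As in a skew-tolerant code, the changes will move from each position to its neighbor. Here they always move in the same direction, cyclically through the first $L$ positions, and occasionally one of the two extra bits changes in place of the scheduled position. We first construct the lists that guide this motion, and then turn them into codes.

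\subsection{Rings and itineraries}

For $L\geq2$, define words in $\Z_2^L$ by $\bfp_0\eqdef\bzero$ and $\bfp_j\eqdef\bfp_{j-1}+\bfe_j$, where $\bfe_{j+L}$ stands for $\bfe_j$. Note that $\bfp_{2L}=\bzero$. The \emph{ring} of $\bfc\in\Z_2^L$ is the Gray code
\[
R(\bfc)\eqdef\bfc+\bfp_0,\ \bfc+\bfp_1,\ \dots,\ \bfc+\bfp_{2L-1},
\]
whose transition sequence is $1,\dots,L,1,\dots,L$. The fact that $\Z_2^L$ can be partitioned into such cycles when $L$ is a power of two goes back to Ramras~\cite{Ram92}. We need four partitions that fit together.

\begin{definition}
An \emph{itinerary} of length $L$ is a cyclic sequence $\bfc_0,\dots,\bfc_{P-1}$ of words from $\Z_2^L$, not necessarily distinct, such that $4$ divides $P$ and:
\begin{itemize}
\item $\bfc_k$ and $\bfc_{k+1}$ differ in at most one position, for every $k$;
\item for each $\sigma\in\set{0,1,2,3}$, every word of $\Z_2^L$ lies in $R(\bfc_k)$ for exactly one index $0\leq k<P$ with $k\equiv\sigma\pmod 4$.
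\end{itemize}
An index $0\leq k<P$ with $\bfc_k=\bfc_{k+1}$ is called a \emph{pause}.
\end{definition}

Only an itinerary without pauses can be turned into a code. However, the pauses are the only places where a longer itinerary can change its new positions. In the manner of~\cite{SacSch25}, we therefore define two families: $A_L$, which keeps pauses in reserve and drives the recursion, and $B_L$, which uses all of them up. For $\bfu,\bfc\in\Z_2^L$ we write
\[
\bfu*\bfc\eqdef(u_1,c_1,u_2,c_2,\dots,u_L,c_L).
\]

\begin{construction}
\label{const:itinerary}
Let $A_2\eqdef 00,00,00,00$. Suppose that $A_L=\bfc_0,\dots,\bfc_{P-1}$ has $z$ pauses, and let $\bfg_0,\dots,\bfg_{2^L-1}$ be the reflected Gray code of length $L$. Given weights $w_0,\dots,w_{P-1}$, extended periodically, set $s_k\eqdef w_0+\dots+w_{k-1}$, and form the sequence
\begin{equation}
\label{eq:double}
\bfg_{s_k}*\bfc_k,\qquad 0\leq k<2^{L-1}P.
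\end{equation}
Indices that are not pauses always get weight $0$.
\begin{itemize}
\item $A_{2L}$ is the sequence~\eqref{eq:double} when the first two pauses get weight $1$, and the others get weight $0$.
\item $B_{2L}$ is the sequence~\eqref{eq:double} when the first $z/2+1$ pauses get weight $1$, and the others get weight $-1$.
\end{itemize}
\end{construction}

\begin{lemma}
\label{lem:itinerary}
For every power of two $L\geq2$, the sequences of Construction~\ref{const:itinerary} satisfy:
\begin{itemize}
\item $A_L$ is an itinerary of length $L$, and its number of pauses is even and at least $4$;
\item $B_{2L}$ is an itinerary of length $2L$ with no pauses.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
We use induction on $L$. Since $R(00)$ is all of $\Z_2^2$, the sequence $A_2$ is an itinerary, and it has four pauses. Assume the first claim holds for $A_L$, and consider~\eqref{eq:double} with either choice of weights.

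The weights sum to $2$, so $s_{k+P}=s_k+2$, and the words in~\eqref{eq:double} repeat with period $2^{L-1}P$. From index $k$ to $k+1$, the word $\bfc_k$ changes only if $k$ is not a pause, and $\bfg_{s_k}$ changes only if it is. In either case at most one position changes.

For the partition property, observe that $R(\bfu*\bfc)$ consists of the words
\[
(\bfu+\bfp_j)*(\bfc+\bfp_j)\quad\text{and}\quad(\bfu+\bfp_{j+1})*(\bfc+\bfp_j),
\]
for $0\leq j<2L$. If $\bfu$ ranges over a parity class, then $\bfu+\bfp_j$ and $\bfu+\bfp_{j+1}$ range over the two different parity classes. For a fixed $\bfc$, these rings therefore partition the set
\[
\set*{\bfx*\bfy \;:\; \bfx\in\Z_2^L,\ \bfy\in R(\bfc)}.
\]
Now fix $0\leq k<P$. The indices $k+\ell P$, $0\leq\ell<2^{L-1}$, are all congruent to $k$ modulo $4$. They carry the words $\bfg_{s_k+2\ell}*\bfc_k$, in which $\bfg_{s_k+2\ell}$ runs through a parity class exactly once. As the rings $R(\bfc_k)$ with $k\equiv\sigma\pmod4$ partition $\Z_2^L$, the new rings with indices congruent to $\sigma$ partition $\Z_2^{2L}$.

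Thus $A_{2L}$ and $B_{2L}$ are itineraries. Their pauses are the copies of those pauses of $A_L$ that have weight $0$. There are none in $B_{2L}$, and there are $2^{L-1}(z-2)$ in $A_{2L}$, which is even and at least $4$.
\end{IEEEproof}

\subsection{From itineraries to codes}

We place the four partitions in the four subcubes determined by two extra bits. We then join consecutive rings along $4$-cycles, as is common in Gray code constructions (see~\cite{Mut23}). The joints alternate between the two halves of a ring, which keeps the changes of each extra bit far apart.

\begin{construction}
\label{const:power}
Let $L\geq4$ be a power of two, and let $B_L=\bfc_0,\dots,\bfc_{P-1}$. Let $\bft_k$ be $00$, $10$, $11$, $01$ for $k\equiv0,1,2,3\pmod4$, respectively, and write
\[
[k,j]\eqdef(\bfc_k+\bfp_j,\ \bft_k)\in\Z_2^{L+2},
\]
where $0\leq k<P$ and $j\in\Z_{2L}$. For $0\leq k\leq P-2$, define $1\leq i_k\leq L$ by $\bfc_{k+1}=\bfc_k+\bfe_{i_k}$, and set
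\[
j_k\eqdef\begin{cases} i_k & \text{if $k$ is even,}\\ i_k+L & \text{if $k$ is odd.}\end{cases}
\]
In the code $C_L$, the successor of $[k,j-1]$ is $[k,j]$, except for the following two steps for each $0\leq k\leq P-2$, which we call \emph{joint $k$}:
\[
[k,j_k-1]\to[k+1,j_k],\qquad [k+1,j_k-1]\to[k,j_k].
\]
\end{construction}

\begin{theorem}
\label{thm:power}
For every power of two $L\geq4$, $C_L$ from Construction~\ref{const:power} is a complete Gray code of length $L+2$ with $\mrl(C_L)\geq L$. In particular, $r(L+2)\geq L$.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:itinerary}, every word of $\Z_2^{L+2}$ equals $[k,j]$ for exactly one pair $(k,j)$. Without the joints, the successor rule has $P$ cycles, one for each $k$, which we call rings $0,\dots,P-1$. Since $j_{k-1}\neq j_k$ in $\Z_{2L}$, different joints alter the successors of different words.

Introduce the joints in increasing order. Joint $k$ exchanges the successors of two words, one on the cycle already formed from rings $0,\dots,k$, and one on ring $k+1$. This merges the two cycles, so in the end a single cycle remains. Moreover,
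\[
\bfc_k+\bfc_{k+1}=\bfe_{i_k}=\bfp_{j_k-1}+\bfp_{j_k},
\]
so both steps of joint $k$ leave the first $L$ positions unchanged. They change position $L+1$ if $k$ is even, and position $L+2$ if $k$ is odd. Hence $C_L$ is a complete Gray code.

We turn to the run lengths. Every step increases $j$ by one, and a position $i\leq L$ can change only in a step that arrives at $j\equiv i\pmod L$. The distance between two of its changes is thus a multiple of $L$.

It remains to consider the last two positions. Let $0<k<P-1$. After entering ring $k$ through joint $k-1$, the code leaves it through joint $k$, and does so
\[
(j_k-j_{k-1})\bmod 2L=L+i_k-i_{k-1}
\]
steps later. After entering it through joint $k$, the code leaves through joint $k-1$, and does so $L+i_{k-1}-i_k$ steps later. Rings $0$ and $P-1$ are left $2L$ steps after they are entered. The joints are therefore crossed in the cyclic order
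\[
0,1,\dots,P-2,\ P-2,\dots,1,0.
\]
Take two successive changes in position $L+1$, or in position $L+2$. If ring $0$ or ring $P-1$ is traversed between them, their distance is at least $2L$. Otherwise they occur at joints $k$ and $k+2$, in some order, and their distance is $2L\pm(i_{k+2}-i_k)>L$.
\end{IEEEproof}

\begin{example}
For $L=4$ the weights are $1,1,1,-1$, and
\[
B_4=0000,1000,1010,0010,1010,0010,0000,1000.
\]
The transition sequence of $C_4$ consists of two copies of
\[
5234\ 1264\ 5234\ 6234\ 5234\ 1264\ 5234\ 1234.
\]
This is a complete code of length $6$ with minimum run length $4$.
\end{example}

\section{Codes of arbitrary length}
\label{sec:general}

Combining the codes $C_L$ by Lemma~\ref{lem:product}, according to the binary expansion of $n$, would again lose a constant for each digit. We avoid this by using at most three of them. Two copies of $C_L$ suffice for run lengths between $3L$ and $4L$, and a third code covers the remaining cases.

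\subsection{Run lengths between $3L$ and $4L$}

We advance two copies of $C_L$ almost alternately, and add one bit, to be expanded later by Lemma~\ref{lem:stream}. Some pairs of codewords are visited once, and the added bit changes there. The other pairs are visited twice, once with each value of the added bit. The proportion between the two kinds is adjustable, and it controls how often the added bit changes.

\begin{construction}
\label{const:rate}
Let $L\geq8$ be a power of two, and let $\rho$ be a multiple of $4$ with $3L\leq\rho<4L$. Write $C_L=\bfx_0,\dots,\bfx_{N-1}$, where $N=2^{L+2}$. Let $d$ be the largest odd integer not exceeding $2N/\rho$, and set
\begin{gather*}
q\eqdef2L-1,\qquad m\eqdef q-\rho/2,\qquad \gamma\eqdef md,\\
M\eqdef N+\gamma,\qquad h\eqdef(M-d)/2.
\end{gather*}
For $\tau\geq0$, define the integers $i_\tau$, $j_\tau$, and $\theta_\tau$ by
\[
h\tau=Mi_\tau+\theta_\tau,\qquad 0\leq\theta_\tau<M,\qquad j_\tau=\tau-i_\tau.
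\]
The code $D$ starts at $(\bfx_0,\bfx_0,0)$, and proceeds in rounds $\tau=0,1,\dots,MN-1$. Round $\tau$ is \emph{long} if $\gamma\leq\theta_\tau<N$, and \emph{short} otherwise. A long round has two steps, the first of which changes the last bit, and a short round has one step. The final step of every round replaces $(\bfx_{i_\tau},\bfx_{j_\tau})$ by $(\bfx_{i_{\tau+1}},\bfx_{j_{\tau+1}})$.
\end{construction}

\begin{theorem}
\label{thm:rate}
For every power of two $L\geq8$, and every multiple $\rho$ of $4$ with $3L\leq\rho<4L$, we have $r(\rho+7)\geq\rho$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}
\label{lem:rate}
With the notation of Construction~\ref{const:rate}, and with $v\eqdef\rho-q=q-2m$:
\begin{enumerate}
\item $D$ is a complete Gray code of length $2L+5$, and its last position changes $N(N-\gamma)\geq16L^2$ times;
\item among any $q$ consecutive rounds, either $v$ or $v+1$ are long;
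\item during any $q$ consecutive rounds, none of the first $2L+4$ positions changes twice.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We first record some properties of the parameters. The number $m$ is odd, and $1\leq m\leq L/2-1$. Thus $M$ is odd, and $h$ is an integer. A common divisor of $h$ and $M$ divides $d$, and then also $N$, so $\gcd(h,M)=1$.

The number $M-qd=N-\rho d/2$ is even, non-negative, and smaller than $\rho$. Since $L\geq8$, we have $N\geq16L^2$, and so $d>2N/\rho-2>8L-2>\rho$. Consequently,
\begin{equation}
\label{eq:eta}
M=qd+2\eta
\end{equation}
for an integer $\eta$ with $0\leq2\eta\leq d$. In particular $2h\geq(q-1)d\geq4md$, that is,
\begin{equation}
\label{eq:gamma}
2\gamma\leq h<M/2,
\end{equation}
which also gives $\gamma<N$. Finally, $\theta_{\tau+1}\equiv\theta_\tau+h$ and $\theta_{\tau+2}\equiv\theta_\tau-d$ modulo $M$, and round $\tau$ is short exactly when $\theta_\tau$ lies in the arc
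\[
J\eqdef\set{-\gamma,\dots,\gamma-1}\subseteq\Z_M.
\]

\emph{Proof of 1).} In each round exactly one of $i_\tau$ and $j_\tau$ increases by one, so every step changes a single bit. Let $H_\tau$ be the number of short rounds before round $\tau$. At the start of round $\tau$, the last bit is
\begin{equation}
\label{eq:bit}
(\tau-H_\tau)\bmod 2.
\end{equation}
In any $M$ consecutive rounds, $\theta_\tau$ takes each value once, so $H_{\tau+M}=H_\tau+2\gamma$. The parity of $H_\tau$ therefore depends only on $\theta_\tau$. At $\tau=MN$, both $i_\tau$ and $j_\tau$ are multiples of $N$, and~\eqref{eq:bit} is $0$, so $D$ closes up. The number of long rounds is $N(N-\gamma)\geq N\geq16L^2$.

Call $(i_\tau,j_\tau)\in\Z_N^2$ the \emph{site} of round $\tau$. Since $M$ is odd, the map
\[
(i,j)\mapsto\bigl(i+j,\ h(i+j)-Mi\bigr)
\]
is a bijection of $\Z_N^2$. It takes the site of round $\tau$ to $(\tau,\theta_\tau)$, reduced modulo $N$. By the Chinese remainder theorem, as $\tau$ runs over the $MN$ rounds, the pair $(\tau\bmod N,\theta_\tau)$ takes every value in $\Z_N\times\set{0,\dots,M-1}$ exactly once. Since $M=N+\gamma$, each site is of one of two kinds:
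\begin{itemize}
\item it belongs to a single round, which is long;
\item it belongs to exactly two rounds $\tau$ and $\tau'$, both short, with $\tau\equiv\tau'\pmod N$, $0\leq\theta_\tau<\gamma$, and $\theta_{\tau'}=\theta_\tau+N$.
\end{itemize}
At a site of the first kind, both values of the last bit are listed. We show that the same holds at a site of the second kind. There,
\[
\theta_{\tau'}\equiv\theta_\tau-md\equiv\theta_{\tau+2m}\pmod M,
\]
so $H_{\tau'}$ and $H_{\tau+2m}$ have the same parity. Let $0\leq k<m$. Round $\tau+2k$ is short, because $-\gamma<\theta_\tau-kd<\gamma$. Round $\tau+2k+1$ is long, because by~\eqref{eq:gamma},
\[
\gamma\leq h-\gamma<\theta_\tau+h-kd<h+\gamma<M-\gamma.
\]
Hence $H_{\tau+2m}=H_\tau+m$. Now $m$ is odd, while $\tau$ and $\tau'$ have the same parity, so~\eqref{eq:bit} takes different values at $\tau$ and $\tau'$. Every word is thus listed exactly once.

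\emph{Proof of 2).} Consider $q$ consecutive rounds, and let $\theta$ be the value of $\theta_\tau$ in the first of them. By~\eqref{eq:eta} we have $h\equiv-Ld-\eta\pmod M$. The $q$ values are therefore, modulo $M$,
\begin{align*}
&\theta-kd, && 0\leq k\leq L-1,\\
&\theta-kd-\eta, && L\leq k\leq q-1.
\end{align*}
These points cut the circle $\Z_M$ into $q-2$ gaps of length $d$ and two gaps of length $d+\eta$. The arc $J$ has $2md$ elements, and every gap has length at least $d$, so $J$ contains at most $2m$ of the points. If it contained $2m-2$ or fewer, then the nearest points on its two sides would be separated, across $J$, by at most $2m-1$ gaps of total length at least $2md+1$. This is impossible, since $(2m-1)d+2\eta\leq2md$. Thus $2m$ or $2m-1$ of the rounds are short, as claimed.

\emph{Proof of 3).} During $q$ consecutive rounds, the first copy of $C_L$ advances at most $\ceil{qh/M}\leq\ceil{q/2}=L$ times. Since $qd\leq M$, the second copy advances at most
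\[
\ceil*{\frac{q(M-h)}{M}}=\ceil*{\frac q2+\frac{qd}{2M}}\leq\frac{q+1}{2}=L
\]
times. The claim now follows from Theorem~\ref{thm:power}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rate}]
Let $a=v+2$. As $a\leq2L$, the first claim of Lemma~\ref{lem:rate} allows us to apply Lemma~\ref{lem:stream} to $D$. We obtain a complete Gray code of length
\[
2L+4+a=q+v+7=\rho+7,
\]
which inherits the division into rounds. Consider two changes in the same position, made in rounds $\tau<\tau'$.

If the position is among the first $2L+4$, then $\tau'\geq\tau+q$ by the third claim. Both changes are the final steps of their rounds. Their distance is therefore at least the number of steps in rounds $\tau+1,\dots,\tau+q$, which by the second claim is at least $q+v=\rho$.

Otherwise, the position is one of the $a$ new ones. By Lemma~\ref{lem:stream}, the two changes are at least $a-1=v+1$ apart in the sequence of changes in new positions. Hence at least $v+2$ of the rounds $\tau,\dots,\tau'$ are long, and the second claim forces $\tau'\geq\tau+q$. The final steps of rounds $\tau,\dots,\tau'-1$ lie between the two changes as well, so their distance is at least $q+v+1>\rho$.
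\end{IEEEproof}

\subsection{The general case}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
For every $n\geq1$ there is a complete Gray code of length $n$ whose minimum run length is at least $n-13$.
\end{theorem}

\begin{IEEEproof}
We first show that
\begin{equation}
\label{eq:all}
r(\rho+9)\geq\rho-1
\end{equation}
for every multiple $\rho$ of $4$ with $\rho\geq24$. Let $L\geq8$ be the power of two for which $3L\leq\rho<6L$. If $\rho<4L$, then~\eqref{eq:all} follows from Theorem~\ref{thm:rate} and the first part of Lemma~\ref{lem:product}.

Otherwise, write $\rho=\rho_1+\rho_2$, where $\rho_2\in\set{L,2L}$ and $3L\leq\rho_1<4L$. Then $\rho_1$ is a multiple of $4$, and Theorems~\ref{thm:rate} and~\ref{thm:power} give
\[
r(\rho_1+7)\geq\rho_1,\qquad r(\rho_2+2)\geq\rho_2.
\]
Both lengths are at least $L+2$, and $2^{L+2}\geq12L>2\rho$. The second part of Lemma~\ref{lem:product} now yields~\eqref{eq:all}.

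For $n\geq33$, let $\rho$ be the largest multiple of $4$ not exceeding $n-9$. Then $\rho\geq24$ and $\rho\geq n-12$, so
\[
r(n)\geq r(\rho+9)\geq\rho-1\geq n-13.
\]

For the remaining lengths, Theorem~\ref{thm:power} gives $r(6)\geq4$, $r(10)\geq8$, and $r(18)\geq16$. By Lemma~\ref{lem:product}, the last two imply $r(28)\geq23$. Since $r$ is non-decreasing, these bounds cover $6\leq n\leq32$. For $n\leq5$ any complete code will do.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the largest minimum run length of a complete cyclic Gray code of length $n$ is $n-O(1)$, removing the logarithmic term from the bound of~\cite{GodGvo03}. In graph-theoretic terms, the $n$-dimensional hypercube has a Hamilton cycle in which every arc of at most $n-13$ edges is a shortest path.

The exact value of $r(n)$ remains unknown, and we do not expect the constant $13$ to be the best possible. Six of its units come from giving each of three component codes its own two extra bits, and three more from rounding to a multiple of $4$. Is $r(n)\geq n-2$ for all large $n$? In the other direction, we do not know whether $r(n)=n-1$ can hold for infinitely many $n$. If it cannot, then the codes of Construction~\ref{const:power} are optimal for all large $L$. It would also be of interest to obtain a bounded gap for non-binary alphabets.

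\begin{thebibliography}{11}

\bibitem{GodGvo03}
L.~Goddyn and P.~Gvozdjak, ``Binary Gray codes with long bit runs,'' \emph{Electron. J. Combin.}, vol.~10, no.~1, R27, 2003.

\bibitem{GodLawNem88}
L.~Goddyn, G.~M. Lawrence, and E.~Nemeth, ``Gray codes with optimized run lengths,'' \emph{Utilitas Math.}, vol.~34, pp. 179--192, 1988.

\bibitem{Gra53}
F.~Gray, ``Pulse code communication,'' U.S. Patent 2632058, Mar. 1953.

\bibitem{HilPatBra96}
A.~P. Hiltgen, K.~G. Paterson, and M.~Brandestini, ``Single-track Gray codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~42, no.~5, pp. 1555--1561, Sep. 1996.

\bibitem{Kau58}
W.~H. Kautz, ``Unit-distance error-checking codes,'' \emph{IRE Trans. Electronic Computers}, no.~2, pp. 179--180, 1958.

\bibitem{Knu11}
D.~E. Knuth, \emph{The Art of Computer Programming, Vol.~4A: Combinatorial Algorithms, Part~1}. Addison-Wesley, 2011.

\bibitem{Mut23}
T.~M{\"u}tze, ``Combinatorial Gray codes---an updated survey,'' \emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

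\bibitem{Ram92}
M.~Ramras, ``Symmetric vertex partitions of hypercubes by isometric trees,'' \emph{J. Combin. Theory Ser. B}, vol.~54, no.~2, pp. 239--248, 1992.

\bibitem{SacSch25}
G.~Sac Himelfarb and M.~Schwartz, ``Improved constructions of skew-tolerant Gray codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~71, no.~10, Oct. 2025; arXiv:2411.08233.

\bibitem{Sav97}
C.~D. Savage, ``A survey of combinatorial Gray codes,'' \emph{SIAM Rev.}, vol.~39, no.~4, pp. 605--629, Dec. 1997.

\bibitem{WilBla06}
B.~Wilson and M.~Blaum, ``Skew-tolerant Gray codes,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, Seattle, WA, USA, Jul. 2006, pp. 1890--1894.

\end{thebibliography}

\end{document}
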